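# The Lins–Melo–Pugh Bound for Every Polynomial Liénard Equation in the Strongly Nonlinear Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liénard equation $\ddot x+\epsilon f(x)\dot x+x=0$ is considered for an arbitrary fixed real polynomial $f$. If $f$ changes sign $\nu$ times, the equation has at most $\lfloor\nu/2\rfloor$ limit cycles for all large $\epsilon$. They are hyperbolic, and their limiting shapes are described. No symmetry, nondegeneracy or genericity is assumed. The Lins–Melo–Pugh bound, which is false in general, is therefore true and sharp in this regime in every degree. This disproves a recent conjecture of Chen, Chen and Xiao.

## 1 Introduction

An oscillator that gains energy at some amplitudes and loses it at others can sustain a periodic motion with no external clock. In the phase plane such a motion is a limit cycle. The standard model, which contains van der Pol's triode circuit, is the Liénard equation

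$$\ddot x+\epsilon f(x)\dot x+x=0. \tag{1}$$

For $f$ a polynomial of degree $N$, Lins, de Melo and Pugh [1] conjectured that (1) has at most $\lfloor N/2\rfloor$ limit cycles (the LMP bound). This holds for $N\le3$ [1, 2]. Recent preprints prove it for $N=4$ [3] and for even $f$ of degree $6$ [4]. It fails for every $N\ge5$ [5, 6, 7]. The counterexamples are canard cycles, which follow both attracting and repelling slow branches. They occur at large $\epsilon$, with the coefficients of $f$ tuned to $\epsilon$.

For a fixed $f$, López and López-Ruiz [8] studied the limit $\epsilon\to\infty$ when $f$ is even. They gave a formal construction of the cycles and concluded that the LMP bound holds in that limit. Cycles whose slow branches are all attracting, or all repelling, were treated rigorously in [9]. That theory does not exclude canards, which are possible when two critical values of a primitive of $f$ coincide. For $N=4$, Chen, Chen and Xiao [10], following Li and Lu [11], proved the bound for every fixed $f$, even allowing a shift of the equilibrium. For higher degrees they conjectured that a single polynomial attains the maximal number of cycles of its degree for all large $\epsilon$.

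In this work the strongly nonlinear regime is settled for all polynomials. Since $\epsilon\to-\epsilon$ reverses time, we take $\epsilon>0$.

**Theorem 1.** *Let $f$ be a real polynomial that changes sign at $\nu$ real points. There is $\epsilon_0(f)$ such that, for $\epsilon>\epsilon_0$, Eq. (1) has at most $\lfloor\nu/2\rfloor$ limit cycles. They are hyperbolic, their number does not depend on $\epsilon$, and each tends to one of the contours of Section 3.3. For every $N$, some $f$ of degree $N$ has $\lfloor N/2\rfloor$ limit cycles for all large $\epsilon$.*

For $N\ge5$ the maximal number of cycles is at least $\lfloor N/2\rfloor+2$ [6]. Hence **the attainment conjecture of [10] (part (ii) of the conjecture in its introduction) is false in every degree for which it was stated.**

The main step is Theorem 2, which implies that a fixed polynomial has no canard cycles unless the system is reversible. Its proof draws on power-logarithmic expansions of passage maps [12, 13], complex slow solutions near turning points [14], Ilyashenko's idea of a Phragmén–Lindelöf principle for cochains [15], and a theorem of Pakovich and Muzychuk [16].

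## 2 Liénard Equation

Put $F(x)=\int_0^xf$, $\delta=\epsilon^{-2}$, $y=F(x)+\dot x/\epsilon$ and $\tau=\epsilon t$. Then $dx/d\tau=y-F(x)$ and $dy/d\tau=-\delta x$, so the orbits satisfy

$$\frac{dy}{dx}=-\frac{\delta x}{y-F(x)}. \tag{2}$$

A solution with $y>F$ is an *upper arc*, and one with $y<F$ is a *lower arc*. A periodic orbit surrounds the origin. It consists of an upper arc $y^+$ and a lower arc $y^-$ over an interval $[a,b]$, with $a<0<b$.

The letters $c,C$ denote positive constants, and *exponentially small* means $O(e^{-c/|\delta|})$.

### 2.1 Symmetries

The reflections $x\to-x$ and $y\to-y$ preserve the form of (2), replacing $F(x)$ by $F(-x)$ and by $-F(x)$. Any statement about upper arcs on the left therefore has three mirror versions, which we use freely.

If $F$ is even, the system is reversible and no periodic orbit is isolated. If $f$ is a nonzero constant, there are no periodic orbits. **From now on $F$ is not even and $\deg f\ge1$.**

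Put $F_1(x)=F(x)$ and $F_2(x)=F(-x)$. Let $y_1,y_2$ be two upper arcs, or two lower arcs, for $F_1,F_2$ on $x>0$. Then $\Delta=y_1-y_2$ satisfies

$$\Delta'=k\,(\Delta-F_1+F_2),\qquad k=\frac{\delta x}{(y_1-F_1)(y_2-F_2)}>0. \tag{3}$$

**Lemma 1** (cf. [1]). *There is $r_0>0$, independent of $\delta$, such that no periodic orbit lies in $|x|\le r_0$.*

*Proof.* Choose $r_0$ so that $F_1-F_2$ has one sign, say positive, on $(0,r_0]$. Reflect the left half of the orbit. For both pairs of arcs $\Delta(0)=0$, so (3) gives $\Delta<0$ for $x>0$. For the upper arcs this yields $y_1-F_1<y_2-F_2$, hence $b<|a|$. For the lower arcs it yields $|a|<b$. ∎

### 2.2 Scaling

Let $y$ be an upper arc on $[x_0,0]$, and let $M(x)$ be the larger of $y(x_0)$ and $\max_{[x_0,x]}F$. Then

$$M(x)\le y(x)\le M(x)+\sqrt\delta\,|x_0|. \tag{4}$$

The first inequality holds because $y$ increases. For the second, fix $x$ and put $M=M(x)$. On the part of $[x_0,x]$ where $y>M$, the derivative of $(y-M)^2$ is at most $2\delta$ times the absolute value of the abscissa, and we integrate.

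Near the curve $y=F$ we use the variables $I$ and $w$ defined by

$$dI=\frac{f^2}{x}\,dx,\qquad y-F=-\frac{\delta x}{f\,(1+w)}.$$

Then $y'=f(1+w)$, and (2) becomes

$$\delta\frac{dw}{dI}=w(1+w)^2-\delta B\,(1+w),\qquad B=\frac{d\log(f/x)}{dI}=\frac{xf'-f}{f^3}. \tag{5}$$

The function $B$ is bounded away from the zeros of $f$. Let $s$ be a zero of multiplicity $m$, and normalize $I(s)=0$. Then $I$ vanishes at $s$ to an order $d$, and $IB$ is holomorphic at $s$ with a value $\gamma$, where

$$d=2m+1,\ \ \gamma=\frac m{2m+1}\quad(s\ne0),\qquad\quad d=2m,\ \ \gamma=\frac{m-1}{2m}\quad(s=0).$$

Consider two solutions of (5) along a segment $I=\delta Z$, $Z_1\le Z\le Z_2$, on which $|w_1|,|w_2|\le1/20$ and $|\delta B|\le1/100$. Subtracting the equations gives

$$|w_1-w_2|(Z_1)\le e^{-(Z_2-Z_1)/2}\,|w_1-w_2|(Z_2). \tag{6}$$

## 3 Limit Cycle Solutions

### 3.1 Slow Solutions and Exit Heights

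A *left summit* is a local maximum $s\le0$ of $F$ such that $F\le F(s)$ on $[s,0]$. *Right summits* are defined symmetrically, and *valleys* are the summits of $-F$. A local maximum at the origin counts as both a left and a right summit.

Fix a left summit $s$, with $I(s)=0$ and $\arg I=0$ on the real side $x<s$. We allow $\delta$ to vary on the Riemann surface of the logarithm.

Let $\mathcal P$ be the set of all integrals of $dI$ from $s$ to complex zeros of $f$. It is a finite union of cosets of $2\pi if(0)^2\mathbb Z$. The metric $|dI|$ is complete at its poles. Hence $x(I)$ continues analytically along any path avoiding $\mathcal P$, and $B$ is bounded while $I$ keeps away from $\mathcal P$.

Call the arguments of the nonzero points of $\mathcal P$ *singular directions*. They can accumulate only at $\pm\pi/2$ modulo $2\pi$. Choose a $2\pi$-periodic set $\Theta\subset\mathbb R$, finite modulo $2\pi$ and with gaps at most $\pi/2$, at distance at least $3\eta>0$ from the singular directions of all summits. We include in $\Theta$ the points $\pi j\pm\eta_1$, $j\in\mathbb Z$, where $\eta_1$ is so small that no singular direction other than $\pi j$ lies within $2\eta_1$ of $\pi j$. Put

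$$S_\theta=\{\,|\arg\delta-\theta|<(\pi+\eta)/2\,\},\qquad\theta\in\Theta .$$

These sectors have opening larger than $\pi$.

**Lemma 2.** *Fix $r$ small and $Z_0$ large. For small $\delta\in S_\theta$, Eq. (5) has a solution $w^\theta$, holomorphic in $\delta$, with $|w^\theta|\le1/20$ on the segment $I=\delta Z$, $Z_0\le Z\le r/|\delta|$. Its values $A^\theta(\delta)$ at $I=Z_0\delta$ have the following properties.*

(a) *$A^\theta-A^{\theta'}$ is exponentially small on $S_\theta\cap S_{\theta'}$.*

(b) *$A^{\theta+2\pi d}(e^{2\pi id}\delta)=A^\theta(\delta)$.*

(c) *All the $A^\theta$ have the same asymptotic power series in $\delta^{1/d}$.*

*Proof.* Choose $\varphi$ with $|\varphi-\theta|\le\eta$ and $|\varphi-\arg\delta|\le(\pi-\eta)/2$. The rays of direction $\varphi$ issuing from the segment move away from $I=0$ and keep away from the rest of $\mathcal P$. On them $|\delta B|\le C(|\delta|+1/Z_0)$. Consider

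$$w(I)=-\frac1\delta\int_I^{\infty e^{i\varphi}}e^{(I-J)/\delta}\,\bigl[2w^2+w^3-\delta B(1+w)\bigr]\,dJ. \tag{7}$$

The kernel has norm at most $1/\sin(\eta/2)$. So (7) is a contraction of a ball $|w|\le C/Z_0$, and its fixed point solves (5). By Cauchy's theorem the fixed point does not depend on the admissible $\varphi$, and it is holomorphic in $(I,\delta)$.

Property (a) follows from (6), and (b) holds by construction. The Ramis–Sibuya theorem [17] states that bounded holomorphic functions on sectors covering a punctured disc, with exponentially small differences, have a common asymptotic power series. Applied in the variable $\delta^{1/d}$, it gives (c). ∎

Take $x_0<s$ with $f>0$ on $[x_0,s)$. For $\delta>0$, the *exit height* $Y_s(\delta)$ is the value at $x=0$ of the upper arc issuing from $(x_0,F(x_0))$. By (4), $Y_s\to F(s)$. Exit heights of right summits and of valleys are defined by reflection.

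**Lemma 3.** *Let $y$ be an upper arc on $[x_0,0]$ with $y(x_0)\le F(s)-c$. Its value of $w$ at $I=Z_0\delta$ is exponentially close to $A^\theta(\delta)$, for any $S_\theta$ containing $\delta$. Moreover $y(0)-Y_s(\delta)$ is exponentially small. Both estimates are uniform in the arc.*

*Proof.* Take $x_1\in(x_0,s)$ with $F(x_1)>F(s)-c/2$. Since $y'=f(1+w)$ and $y(x_1)-y(x_0)\ge c/2$, the positive quantity $1+w$ exceeds a fixed constant somewhere in $[x_0,x_1]$.

As $x$ increases, $I$ decreases. Eq. (5) then drives $w$ into $[-1/20,1/20]$ within a distance $O(\delta)$, and keeps it there while $|\delta B|\le1/100$. Now (6) gives the first claim. The second follows because the distance between two upper arcs does not increase on $x<0$. ∎

In particular, the choice of $x_0$ affects $Y_s$ only by an exponentially small amount. The following result is proved in Section 4.

**Theorem 2.** *Let $s$ be a left summit and $s'$ a right summit of a polynomial $F$ that is not even. There is $K$ such that $|Y_s(\delta)-Y_{s'}(\delta)|\ge\delta^K$ for all small $\delta>0$.*

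**Corollary (no canards).** *Fix $x_-<0<x_+$ and $c>0$. For small $\delta$, no upper arc on $[x_-,x_+]$ satisfies both $y(x_-)\le y(0)-c$ and $y(x_+)\le y(0)-c$.*

*Proof.* Suppose such arcs exist along a sequence $\delta\to0$. By (4), $y(0)$ tends to $h=\max_{[x_-,0]}F=\max_{[0,x_+]}F$, and $F(x_\pm)<h$. The first and last points of $[x_-,x_+]$ at which $F=h$ are a left and a right summit. By Lemma 3 their exit heights are exponentially close, contrary to Theorem 2. ∎

### 3.2 Number of Limit Cycles

Consider periodic orbits along a sequence $\delta\to0$. We pass to subsequences when needed.

**Amplitudes.** Suppose $a\to-\infty$. Replacing $F$ by $-F$ if necessary, assume $F(-\infty)=-\infty$. Then $f\ge c|x|$ for $x\le-x_*$, where we take $x_*$ large enough that $F(-x_*)<-2$. In that range $(y^+-F)'<0$ whenever $y^+-F=1$, so $y^+(-x_*)\le F(-x_*)+1<-1$.

By (4), $y^+(0)$ is bounded. On the other hand $y^-(0)\le F(a)\to-\infty$, which forces $b\to+\infty$. Since $F\le y^+(0)$ on $[0,b]$, also $F(+\infty)=-\infty$. After enlarging $x_*$, the same barrier gives $y^+(x_*)<-1$. As $y^+(0)>0$, this contradicts the Corollary.

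Thus $a$ and $b$ are bounded. We may assume that they converge, and we keep the same letters for the limits. By (4), $y^\pm(0)\to M_\pm$, where

$$M_+=\max_{[a,0]}F=\max_{[0,b]}F,\qquad M_-=\min_{[a,0]}F=\min_{[0,b]}F .$$

Lemma 1 gives $M_-<M_+$, and hence $a<0<b$.

**Two types.** By the Corollary, $F(a)$ and $F(b)$ cannot both be smaller than $M_+$. By its mirror version, they cannot both be larger than $M_-$. This leaves two cases, and Lemma 3 applies in each.

- *Type S:* $F(a)=M_-$ and $F(b)=M_+$. Up to exponentially small errors, $y^+(0)$ is the exit height of a left summit and $y^-(0)$ is that of a right valley.
- *Type U:* $F(a)=M_+$ and $F(b)=M_-$. The same holds with a right summit and a left valley.

We say that the cycle *uses* these two extrema.

**Stability.** The characteristic exponent $\chi=-\oint f\,d\tau$ satisfies $\delta\chi=\oint(f/x)\,dy$. On each of the four quarter arcs, $y$ is monotone and converges uniformly by (4). So the measures $dy$ converge weakly.

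If $f(0)=0$, the function $f/x$ is continuous. If $f(0)\ne0$, then $M_-<0<M_+$, and $(f/x)\,dy=O(\delta)\,dx$ near $x=0$. In both cases we may pass to the limit.

For type S, the upper right and lower left arcs become horizontal, and

$$\delta\chi\to-\int_{\mathcal E}\frac{f^2}{|x|}\,dx<0 .$$

Here $\mathcal E$ consists of the points $x\in[a,0]$ with $F(x)=\max_{[a,x]}F$ and the points $x\in[0,b]$ with $F(x)=\min_{[x,b]}F$. It has positive length because $M_-<M_+$. For type U the limit is positive.

Since the sequence was arbitrary, all periodic orbits are hyperbolic for small $\delta$. Type S is stable and type U is unstable.

**Counting.** Suppose that two stable cycles use the same left summit $s$. By the Poincaré–Bendixson theorem, an unstable cycle lies between them. Its height $y^+(0)$ is squeezed exponentially close to $Y_s$. It is also exponentially close to the exit height of a right summit, which contradicts Theorem 2. The mirror arguments show that no summit or valley is used twice from the same side.

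It remains to exclude that a maximum at the origin is used once from each side. By Lemma 3 and the ordering of arcs, every cycle has $y^+(0)$ at least as large as both exit heights of the origin, up to exponentially small errors. If both were used, they would be exponentially close, again contrary to Theorem 2. A minimum at the origin is treated in the same way.

Each cycle therefore uses two local extrema of $F$, and no extremum is used twice. There are $\nu$ extrema, so there are at most $\lfloor\nu/2\rfloor$ cycles.

### 3.3 Shape of the Limit Cycles

For $\delta$ in a small interval $(0,\delta_0)$, the cycles are hyperbolic and uniformly bounded. They cannot shrink to the origin, by Lemma 1, and the origin is a nondegenerate node or focus. Each cycle therefore continues over the whole interval, and their number is constant.

The limit points of $a$ and $b$ lie in a finite set, because $M_\pm$ are critical values. By continuity in $\delta$, both $a$ and $b$ converge as $\delta\to0$. Then (4) gives the limiting contours for $a\le x\le b$:

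$$\text{stable:}\qquad y^+(x)=\max_{[a,x]}F,\qquad y^-(x)=\min_{[x,b]}F;$$

$$\text{unstable:}\qquad y^+(x)=\max_{[x,b]}F,\qquad y^-(x)=\min_{[a,x]}F.$$

The velocity is recovered from $\dot x/\epsilon=y^\pm-F$. These contours extend the piecewise curves of [8] to arbitrary polynomials.

## 4 Separation of the Exit Heights

We now prove Theorem 2. It is clear if $F(s)\ne F(s')$, so let $F(s)=F(s')=h$. Every point of $[s,s']$ at which $F=h$ is then a local maximum, and we call it a *tie*. Let $m,d$ belong to $s$ and $m',d'$ to $s'$. Subscripts $L$ and $R$ refer to the two sides.

The argument has three parts. If the exit heights agree to all orders, complex slow solutions connect exactly. A Stokes phenomenon extends the resulting relation to all nearby solutions. Turning $\delta$ around $0$ then gives an algebraic identity that no non-even polynomial satisfies.

### 4.1 Passage over the Ties

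Put $\mu=\delta^{1/q}$, where $q$ is a common denominator of the finitely many rational exponents that occur below. We work on domains

$$\Omega=\{\,|\mu|<\kappa,\ \ |\arg\mu|<\kappa|\mu|^{-1/2}\,\},$$

with $\kappa$ small. On them $\mu\log\mu\to0$.

Call $\Phi(z,\delta)$ *tame* if it is holomorphic for $z$ in a disc and $\delta$ in some $\Omega$, and if for every $n$ it equals, up to a uniform error $O(|\mu|^n)$, a polynomial in $\mu$ and $\mu\log\mu$ with coefficients holomorphic in $z$. A tame function has a limit as $\mu\to0$.

Tameness is preserved by composition, by $\partial_z$, by inversion when the limit has nonzero derivative, and by the substitution $\delta\to\tilde\delta=e^{2\pi iq}\delta$. If the expansion of a tame function of $\delta$ alone is not zero, the function is bounded below by a power of $|\delta|$ on each ray.

**Lemma 4.** *Let $H(z,u,v,\mu)$ be holomorphic near $(z_0,0,0,0)$, with $H(z,u,0,0)=0$. Let $\rho=\mu^p$, with $p$ a positive integer. For small fixed $r$, the transport of*

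$$u\,\frac{dz}{du}=H(z,u,\rho/u,\mu)$$

*from $u=\rho/r$ to $u=r$ is tame, with a locally invertible limit. The path runs radially to $|u|=r$, and then along this circle until $\arg u=0$.*

*Proof.* Write $v=\rho/u$. Since $|H|\le C(|v|+|\mu|)$, the integral of $|H\,du/u|$ along the path is at most $Cr+o(1)$. So the transport is defined and holomorphic.

The equation $-v\,dz/dv=H(z,0,v,0)$ is regular at $v=0$. Take the value at $v=0$ of its solutions as a new coordinate $z$. The new right side vanishes on $\{u=\mu=0\}$ and on $\{v=\mu=0\}$. It lies in the ideal $(uv,\mu)$, and as $uv=\mu^p$ it is a multiple of $\mu$.

Suppose the right side has been reduced to $\mu V(z,\mu)+\mu^jH_j(z,u,v,\mu)$. Modulo $(uv,\mu)$, write $H_j=h_0(z)+h_1(z,u)+h_2(z,v)$, with $h_1(z,0)=h_2(z,0)=0$. The new coordinate

$$z-\mu^j\Bigl(\int_0^uh_1\frac{du}u-\int_0^vh_2\frac{dv}v\Bigr)$$

gives the same form with $j+1$ in place of $j$.

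By Gronwall's inequality, in these coordinates the transport is the flow of $V\partial_z$ for the time $\mu(2\log r-p\log\mu)$, up to $O(|\mu^j\log\mu|)$. This proves tameness. The limit is the transport of the regular equation above from $v=r$ to $v=0$. ∎

Let $w_L$ be the limit of $A_L^\theta$. It is real by Lemma 3. Let $P_L(w,\delta)$ be the value at $x=0$ of the solution of (2) that takes the value $w$ on the section $I=Z_0\delta$.

**Lemma 5.** *Put $\alpha_L=(m+1)/d$. For $w$ near $w_L$,*

$$P_L(w,\delta)=c_L(\delta)+\delta^{\alpha_L}\Phi_L(w,\delta), \tag{8}$$

*where $c_L$ and $\Phi_L$ are tame, $\Phi_L(w_L,\delta)=0$, and the limit of $\Phi_L$ has nonzero derivative. Also $\delta^{-\alpha^*_L}(P_L-h)$ is tame, with a positive limit at $w_L$, for some $\alpha_L^*\le\alpha_L$. If $s<0$, the same statements hold for the transport to $x=s+r$.*

*Proof.* Let $\sigma$ be a tie, with associated numbers $m_\sigma$ (odd) and $d_\sigma$. Write $h-F(\sigma+u)=u^{m_\sigma+1}E(u)$, where $E(0)>0$. Take $\rho=\delta^\beta$ with $0<\beta\le1/d_\sigma$, and put $u=\rho X$, $v=1/X$ and $y=h+\rho^{m_\sigma+1}W$. Eq. (2) takes the two forms

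$$\frac{dW}{dX}=-\frac{\delta}{\rho^{2m_\sigma+1}}\,\frac{\sigma+\rho X}{W+X^{m_\sigma+1}E(\rho X)},\qquad u\frac{dW}{du}=-\frac{\delta}{\rho^{2m_\sigma+1}}\,\frac{(\sigma+u)\,v^{m_\sigma}}{v^{m_\sigma+1}W+E(u)}. \tag{9}$$

The first is holomorphic in $\mu$, and we use it for bounded $X$. The second satisfies the hypothesis of Lemma 4; for $\sigma=0$, substitute $uv=\rho$. The only exception is the case $\sigma=0$, $m_\sigma=1$, $\beta=1/2$, in which Lemma 4 will not be needed.

*Leaving the summit.* At $s$ take $\beta=1/d$. On the initial section, $X$ is a holomorphic function of $\rho$ with a negative limit. There $W$ is a holomorphic function of $(w,\rho)$ with $\partial_wW\ne0$. At $\rho=0$ and $w=w_L$, the denominator in the first equation of (9) is positive.

If $s<0$, the limiting solution keeps a positive denominator and increases to a finite value $W(+\infty)>W(0)>0$. Lemma 4 carries it to $x=s+r$. If $s=0$, we stop at $X=0$. Then $W(0)>0$, because the origin is a centre of the reversible system $X'=W+E(0)X^{m+1}$, $W'=-X$.

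*Between ties.* Here the transport is holomorphic in $(y,\delta)$ and equals $y+O(\delta)$.

*Crossing a tie.* Suppose we reach $\sigma-r$ with $y=h+\delta^\alpha z$, where $\alpha\le2/3$ and $z$ is tame with a positive limit. This holds initially, since $\alpha_L\le2/3$ for $s<0$. Choose

$$\beta=\min\{\alpha/(m_\sigma+1),\ 1/d_\sigma\}.$$

Apply in turn the inverse of the map of Lemma 4 (with $u$ replaced by $-u$), the first equation of (9), and Lemma 4 again. If $\sigma=0$, stop at $X=0$.

If $\beta<1/d_\sigma$, the limiting $W$ is a positive constant. If $\beta=1/d_\sigma$, it starts from a value $W(-\infty)\ge0$ and increases strictly. In either case we leave with a positive limit and with the exponent $(m_\sigma+1)\beta\le\alpha$.

Each step is a rescaling, or a tame map $\Psi$ whose limit has nonzero derivative. Such maps preserve the form (8), because

$$\Psi(c+\mu^j\Phi)=\Psi(c)+\mu^j\Phi\int_0^1\Psi'(c+t\mu^j\Phi)\,dt .\qquad∎$$

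The same holds on the right. By Lemmas 2, 3 and 5, $Y_s-Y_{s'}$ has an asymptotic expansion in $\mu$ and $\mu\log\mu$. It suffices to prove that this expansion is not zero.

**The case $s=s'=0$.** Assume that $F_1-F_2\ge cx^j$ near $0^+$; the other sign is symmetric. For the two arcs defining the exit heights, (3) gives, with $x_1>0$ small and fixed,

$$\Delta(0)=\Delta(x_1)\,e^{-\int_0^{x_1}k}+\int_0^{x_1}k\,e^{-\int_0^xk}\,(F_1-F_2)\,dx .$$

The first term is exponentially small, since $y_i-F_i=O(\delta)$ on a fixed interval. In the variable $X=x/\delta^{1/d}$, the form $k\,dx$ converges on an interval $[0,X_0]$ to a continuous density that is positive for $X>0$. Hence $\Delta(0)\ge c\,\delta^{j/d}$, and Theorem 2 holds in this case.

**From now on $s<s'$, and we suppose that the expansion of $Y_s-Y_{s'}$ is zero.** Then $\alpha_L^*=\alpha_R^*$. If one summit were a simple zero of $f$ at the origin, its exponent would be $1$ and the other would be at most $2/3$. So this does not occur, and $\alpha_L,\alpha_R\le2/3$. By reflection we may assume $\alpha_L\ge\alpha_R$.

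Equality of the expansions and (8) show that $\delta^{-\alpha_R}(c_L-c_R)$ is tame with limit $0$. Therefore

$$T=P_R^{-1}\circ P_L=\Phi_R^{-1}\bigl(\delta^{-\alpha_R}(c_L-c_R)+\delta^{\alpha_L-\alpha_R}\Phi_L\bigr)$$

is tame near $w_L$. Moreover $T(A_L^\theta,\delta)-A_R^\theta$ has zero expansion on $S_\theta\cap\Omega$, uniformly in $\theta$.

### 4.2 Exact Connection

**Lemma 6.** *Let $g_\theta$, $\theta\in\Theta$, be holomorphic on $S_\theta\cap\Omega$. Suppose that, uniformly in $\theta$, we have $g_\theta=O(|\delta|^n)$ for every $n$, and the differences $g_\theta-g_{\theta'}$ are exponentially small on the overlaps. Then every $g_\theta$ vanishes for small $\delta$.*

*Proof.* Glue the $g_\theta$ with a periodic partition of unity in $\arg\delta$. This gives a smooth function $g$ of $\zeta=-\log\delta$ with

$$|g|\le C_ne^{-n\operatorname{Re}\zeta},\qquad|\bar\partial g|+|g-g_\theta|\le C\exp(-ce^{\operatorname{Re}\zeta}).$$

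For large $C_0$, the map $\phi(t)=t+(1+t)^{1/2}+C_0$ sends the half-plane $\operatorname{Re}t\ge0$ into the domain of $g$. It satisfies $\operatorname{Re}\phi\ge\operatorname{Re}t+c|t|^{1/2}$.

Apply the Cauchy–Pompeiu formula on this half-plane to $e^{nt}g(\phi(t))$, which decays at infinity faster than any power of $t$. For $\operatorname{Re}t\ge1$, the boundary integral is bounded independently of $n$, because $|e^{nt}|=1$ on the boundary. The area integral is at most $C^{n+1}n!$, because

$$\bigl|\bar\partial\bigl(e^{nt}g(\phi(t))\bigr)\bigr|\le C\,(2/c)^n\,n!\,\exp\bigl(-\tfrac c2e^{\operatorname{Re}\phi}\bigr).$$

Optimizing in $n$ gives $|g(\phi(t))|\le C\exp(-ce^{\operatorname{Re}t})$.

On $S_\theta$ we have $\operatorname{Re}t\sim-\log|\delta|$. Thus $g_\theta=O(\exp(-|\delta|^{-\lambda}))$ for every $\lambda<1$. By Watson's lemma [17], a holomorphic function with this decay on a sector of opening larger than $\pi/\lambda$ is zero. Take $\lambda$ close to $1$. ∎

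It follows that

$$T(A_L^\theta(\delta),\delta)=A_R^\theta(\delta)\qquad\text{for every }\theta\in\Theta. \tag{10}$$

### 4.3 A Stokes Phenomenon

**Lemma 7.** *Let $s<0$ be a left summit, and suppose that $f$ has a zero in $(s,0]$. Put $\theta^\pm=\pi d\pm\eta_1$. Then $A^{\theta^+}(\delta)\ne A^{\theta^-}(\delta)$ for all small $\delta$ with $\arg\delta=\pi d$.*

*Proof.* Let $s''$ be the first zero to the right of $s$, and put $I_1=I(s'')$. The interval $(s,s'')$ corresponds to the segment $(0,I_1)$ of the ray $\arg I=\pi d$. Put $Z=(I-I_1)/\delta$.

Consider the rays of direction $\theta^\pm$ that start from one of the following sets:

- the segment $(0,I_1)$, at distance at least $Z_0|\delta|$ from its ends;
- the half-annulus $Z_0\le|Z|\le r/|\delta|$, $\pm\operatorname{Im}Z\ge0$.

They stay at distance at least $cZ_0|\delta|$ from $0$ and $I_1$, and they keep away from all other singularities. With $Z_0$ large, (7) therefore continues $w^{\theta^\pm}$ to solutions $w^\pm$ on these sets, with $|w^\pm|\le1/20$.

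Suppose that $A^{\theta^+}=A^{\theta^-}$ along a sequence $\delta\to0$. Then $w^+=w^-$ on the segment, and in particular for negative $Z$. Along a subsequence, $w^\pm$ converge on the upper and lower halves of $|Z|\ge Z_0$ to solutions of

$$\frac{dw}{dZ}=w(1+w)^2-\frac{\gamma(1+w)}Z,$$

where $\gamma$ belongs to $s''$. The limits agree on the negative axis, and by (6) they also agree on the positive axis. They form a single bounded holomorphic function near $Z=\infty$.

*Case $\gamma>0$.* The function $V=1/(1+w)$ is holomorphic at infinity and satisfies $V=1+VV'-\gamma V^2/Z$. Writing $V=\sum V_n(-Z)^{-n}$, we obtain

$$V_0=1,\qquad V_{n+1}=\Bigl(\frac n2+\gamma\Bigr)\sum_{i+j=n}V_iV_j .$$

Thus $V_1=\gamma>0$ and $V_{n+1}\ge nV_n$. The series diverges, which is a contradiction.

*Case $\gamma=0$.* Now $s''=0$ is a simple zero of $f$, and $B=O(|I-I_1|^{-1/2})$. The limiting solution is $w=0$, by (6). Since $|\delta B|\le C|\delta/Z|^{1/2}$, the functions $w^\pm$ extend to the half-discs $|Z|\le Z_0$. They are continuous at $Z=0$, agree there, and tend to zero on bounded sets.

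The function $B$ is not single-valued in $I$ near $I_1$. Otherwise the nontrivial local involution preserving $I$ would preserve $f/x$, and hence also $x\,dx=(x/f)^2dI$. The involution would then be $x\to-x$, and $F$ would be even.

So on the positive $Z$-axis the two determinations of $B$ satisfy

$$B^+-B^-=b_0\,|\delta Z|^{j+1/2}\,(1+O(\delta Z)),\qquad b_0\ne0,\quad j\ge-1 .$$

There $\Delta=w^+-w^-$ solves

$$\frac{d\Delta}{dZ}=k\Delta-\delta(B^+-B^-)(1+w^-),$$

where $k\to1$ locally in $L^1$ and $\operatorname{Re}\int_0^Zk\ge Z/2-1$. Integrate from $Z=r/|\delta|$ to $Z=0$. By dominated convergence,

$$\Delta(0)=b_0\,\delta\,|\delta|^{j+1/2}\bigl(\Gamma(j+\tfrac32)+o(1)\bigr)\ne0 .$$

This contradicts $w^+(0)=w^-(0)$. ∎

There is a local minimum of $F$ between $s$ and $s'$, so Lemma 7 or its mirror version applies to at least one of them. By (10), if the two right values differ, so do the two left values. In either case there are $\theta^\pm\in\Theta$ and a ray on which $A_L^{\theta^+}$ and $A_L^{\theta^-}$ are **distinct but exponentially close**.

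### 4.4 Monodromy

Consider the tame function

$$G(w,\delta)=T(w,\tilde\delta)-T(w,\delta),\qquad\tilde\delta=e^{2\pi iq}\delta .$$

By (10) and Lemma 2(b), $G(A_L^\theta,\delta)=0$ for all $\theta$.

Suppose that $\partial_w^jG(A_L^\theta,\delta)=0$ for all $\theta$. On the ray just found, $\partial_w^jG$ has two distinct, exponentially close zeros. So $\partial_w^{j+1}G(A_L^{\theta^+},\delta)$ is exponentially small there, and its expansion is zero. That expansion does not depend on $\theta$, so Lemma 6 gives $\partial_w^{j+1}G(A_L^\theta,\delta)=0$ for all $\theta$. By induction,

$$G\equiv0 .$$

We interpret this identity for $\delta>0$. Replacing $\delta$ by $\tilde\delta$ does not change the complex number $\mu$. In the construction of Lemma 5 it changes only the paths of Lemma 4. Each exit from a tie acquires $q\beta$ clockwise turns on a circle $|u|=r$, and each entrance acquires $q\beta$ counterclockwise turns.

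Let $x_L=s+r$, or $x_L=0$ if $s=0$, and define $x_R$ likewise. Cancel the common first and last factors of $T(\cdot,\delta)$ and $T(\cdot,\tilde\delta)$. The identity $G\equiv0$ then says that two transports of (2) agree. One follows the segment $[x_L,x_R]$, and the other follows this segment with the turns inserted.

The turns cancel in number at every intermediate tie. This includes a tie at the origin, where $\beta$ is the same on both sides because $\alpha_L^*=\alpha_R^*$. The net number of turns is

$$-q/d\ \text{ around }s,\qquad+q/d'\ \text{ around }s' .$$

If a summit is the origin, its turns come from the entrance on the other side. There $\beta=1/d$ or $1/d'$, again because $\alpha_L^*=\alpha_R^*$.

So far the two transports agree near the real arc $y_0$ given by $w=w_L$. We continue the identity to heights independent of $\delta$. On $[x_L,x_R]$, Lemma 5 gives

$$y_0-F\ge c\,\delta^{2/3},\qquad\int_{x_L}^{x_R}\frac{\delta|x|}{(y_0-F)^2}\,dx\le C .$$

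For the second bound, note that the transports from $x_L$ and from $x_R$ to $0$ have derivatives $\exp(-\int\delta|x|(y_0-F)^{-2}dx)$. By (8) these derivatives are bounded below.

Every higher real arc satisfies the same two bounds. By Gronwall's inequality, a complex solution starting within $O(\delta)$ of such an arc stays within $O(\delta)$ of it.

Choose $h_1>h$ so close to $h$ that $F\ne y$ on all the circles whenever $|y-h|\le2(h_1-h)$. For initial heights up to $h_1$, each turn changes $y$ by $O(\delta)$. Both transports are therefore holomorphic near the whole interval $[y_0(x_L),h_1]$, and they agree on it.

Now fix an initial height $y\in(h,h_1)$. Both transports are holomorphic at $\delta=0$, and each equals $y-\delta\int x\,dx/(y-F)+O(\delta^2)$ along its own path. Comparing the terms of first order gives

$$\frac1d\oint_s\frac{x\,dx}{y-F(x)}=\frac1{d'}\oint_{s'}\frac{x\,dx}{y-F(x)} .$$

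Let $x_j(y)$ be the roots of $F(x)=y$. Let $S$ index the $m+1$ roots that tend to $s$ as $y\to h$, and $S'$ the $m'+1$ roots that tend to $s'$. By the residue theorem,

$$d'\sum_{j\in S}x_j(y)^2-d\sum_{j\in S'}x_j(y)^2=\text{const}. \tag{11}$$

### 4.5 The Algebraic Obstruction

It remains to show that (11) is impossible.

Let $n=\deg F$ and $\omega=e^{2\pi i/n}$. Continue the roots along a simple arc from $h$ to $\infty$ that avoids the other critical values. Number them by $\mathbb Z/n$ so that

$$x_j=c_1\omega^jy^{1/n}+c_0+O(y^{-1/n}),\qquad c_1\ne0 .$$

The preimages of the arc that start at $s$ do not cross those that start at $s'$. So $S$ and $S'$ do not interlace on the circle, as also shown in [16, Section 2]. Put $\Sigma=\sum_S\omega^j$ and $\Sigma'=\sum_{S'}\omega^j$. The two sets of roots of unity have disjoint convex hulls, and hence

$$\frac{\Sigma}{m+1}\ne\frac{\Sigma'}{m'+1}. \tag{12}$$

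The monodromy group of $F$ contains the cycle $j\to j+1$. Its systems of blocks are partitions into cosets of certain subgroups of $\mathbb Z/n$. A subgroup of order $e$ corresponds to a decomposition $F=F_*\circ Q$ with $\deg Q=e$. Let $H_1,\dots,H_k$ be the minimal nonzero subgroups of this kind; the whole group is allowed. Their orders are pairwise coprime, because an intersection of blocks is a block.

We use the following consequence of the classification of invariant subspaces in [16, Section 3].

> Let $\mathcal S\subset\mathbb Q^n$ be the sum of the spaces of $H_i$-periodic vectors. A subspace of $\mathbb Q^n$ invariant under the monodromy group either contains $\mathcal S^\perp$ or is contained in $\mathcal S$.

Apply it to the invariant space $\mathcal V$ of all $\lambda\in\mathbb Q^n$ for which $\sum\lambda_jx_j^2$ is constant. Write $\hat\lambda(l)=\sum\lambda_j\omega^{lj}$. The expansion at infinity shows that $\hat\lambda(2)=0$ and $c_0\hat\lambda(1)=0$ on $\mathcal V$.

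The functional $\hat\lambda(l)$ vanishes on $\mathcal S^\perp$ only if some $|H_i|$ divides $l$. So $\mathcal V\supset\mathcal S^\perp$ would force $c_0=0$, and also $|H_i|=2$ for some $i$. Then $F$ would be a polynomial in $(x-c_0)^2=x^2$, which is excluded. Thus $\mathcal V\subset\mathcal S$.

By (11), the vector $\lambda=d'\mathbf 1_S-d\,\mathbf 1_{S'}$ lies in $\mathcal S$. This has two consequences. First, $\hat\lambda(1)=0$, that is,

$$d'\Sigma=d\,\Sigma' .$$

With (12), this shows that $\Sigma$ and $\Sigma'$ are both nonzero. Second, for all $j$ and all $t_i\in H_i$,

$$\sum_{K\subset\{1,\dots,k\}}(-1)^{|K|}\,\lambda\Bigl(j+\sum_{i\in K}t_i\Bigr)=0. \tag{13}$$

We choose a box in (13) with exactly one vertex in $S$. Shift the numbering so that $0\in S$. The set $S$ is a cycle of the local monodromy $g$ at $h$. Let $g_0$ be the least positive power of $g$ that preserves the block $H=\bigoplus H_i$. Then $S\cap H$ is the $g_0$-orbit of $0$. Every sum of some of the $H_i$ defines a system of blocks, so $g_0$ acts on $H$ coordinatewise, by permutations $g_i$ of $H_i$.

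No $H_i$ is contained in $S$. Otherwise $S$ would be a union of cosets of $H_i$, and $\Sigma$ would vanish. Choose $t_i\in H_i\setminus S$, and take it outside the $g_i$-orbit of $0$ whenever $g_i$ is not transitive.

Suppose that $\sum_{i\in K}t_i=g_0^l(0)$ for some nonempty $K$. Then each $g_i$ with $i\in K$ is a cycle of length $|H_i|$. Fix $i\in K$. Take an integer $M$ congruent to $1$ modulo $|H_i|$ and to $0$ modulo the other orders indexed by $K$. Then $g_0^{lM}(0)=t_i$, contradicting $t_i\notin S$.

So $0$ is the only vertex of the box that lies in $S$, and (13) shows that $d$ divides $d'$. By symmetry $d=d'$. This number is even for a summit at the origin and odd for any other, and $s\ne s'$. Hence neither summit is the origin, $m=m'$, and $\Sigma=\Sigma'$. This contradicts (12), and Theorem 2 is proved. ∎

## 5 Examples

**(1) The bound is attained.** Let $n=\lfloor N/2\rfloor$ and

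$$F_0(x)=\sum_{j=0}^n(-1)^j\kappa_jx^{2j+1},\qquad\kappa_0=1 .$$

Choosing each $\kappa_j>0$ small enough in turn, we obtain points $0<b_1<\dots<b_n$ with

$$(-1)^j\Bigl(\max_{[0,b_j]}F_0+\min_{[0,b_j]}F_0\Bigr)>0 .$$

Take $F=F_0$ if $N$ is even. If $N$ is odd, take $F=F_0+\kappa x^{2n+2}$ with $\kappa\ne0$ small.

Consider the right half-orbit through $(b_j,F(b_j))$ and the left half-orbit through $(-b_j,F(-b_j))$. By (4), for small $\delta$, both endpoints of the right one are higher than the corresponding endpoints of the left one when $j$ is even. Both are lower when $j$ is odd.

Join the endpoints along the $y$-axis. This gives nested regions that are positively invariant for even $j$ and negatively invariant for odd $j$. The origin is attracting, so the Poincaré–Bendixson theorem gives $n$ periodic orbits. By Section 3.2 they are hyperbolic and there are no others. This completes the proof of Theorem 1.

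**(2) Many coinciding critical values.** Let $F(x)=T_n(x+\lambda)-T_n(\lambda)$, where $T_n$ is the Chebyshev polynomial and $\lambda\ne0$ is fixed. All the maxima have one height and all the minima have another. Any two summits on opposite sides of the origin are therefore candidates for a canard connection, and the equation at $\delta=0$ cannot decide between them. By Theorem 2 none of these connections is realized. For large $\epsilon$ there are at most $\lfloor(n-1)/2\rfloor$ limit cycles, all hyperbolic.

## 6 Conclusions

For every fixed polynomial $f$ and all large $\epsilon$, the limit cycles of the Liénard equation are hyperbolic relaxation oscillations. Each one uses its own pair of sign changes of $f$. For even polynomials this proves the bound asserted in [8], including degenerate zeros and coinciding critical values. It also shows that evenness is unnecessary.

Any family that exceeds the LMP bound as $\epsilon\to\infty$ must therefore have coefficients that vary with $\epsilon$, as in [5, 6, 7]. The threshold $\epsilon_0(f)$ obtained here is not explicit. The proof of Theorem 2 uses the polynomial nature of $f$, so nothing is claimed for merely continuous damping.
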